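\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}

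\title{Microlocal monodromy of matroid Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monodromy of the microlocal stalks of perverse sheaves on the matroid Schubert variety of a complex hyperplane arrangement. We determine its Zariski closure for all perverse sheaves at once: apart from a finiteness condition at flats of rank two, it is constrained only by Verdier duality and by direct sums. The dimension and the reductive quotient of this group are combinatorial invariants, given by explicit formulas.
\end{abstract}

\maketitle

\section{Introduction}

Each multiplicity in the characteristic cycle of a perverse sheaf is the rank of a local system on a set of generic conormal vectors. The local system knows much more than its rank. It is also harder to reach, since the fundamental group of this set is seldom known. Wang \cite{Wan24} computed the ranks for matroid Schubert varieties and found that they depend only on the matroid. In this paper we pass from the ranks to the local systems. We compute the Zariski closure of their monodromy, including its unipotent radical, for every complex arrangement.

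Let $E$ be a set with $n$ elements and let $V\subset\C^E$ be a subspace of dimension $d$. The coordinate hyperplanes cut out an arrangement $\cA$ in $V$, with matroid $M$. We assume throughout that $M$ is simple; removing a repeated hyperplane does not change the variety below. We write $M^F$ and $M_F$ for the localization and the contraction at a flat $F$, and call $F$ \emph{connected} if it is nonempty and $M^F$ is connected. The matroid Schubert variety $Y$ is the closure of $V$ in $(\PP^1)^E$. It is paved by affine spaces indexed by the flats. Let $\cC$ be the category of perverse sheaves of complex vector spaces on $Y$ that are constructible for this paving. It has one simple object $\IC_F$ for each flat $F$.

As in \cite{Wan24}, we work at the all-infinity point, because a normal slice to any other stratum is the Schubert variety of a contraction. The generic covectors at this point form a Zariski open set $B\subset\C^E$. Put $\Gamma=\pi_1(B)$. Taking the microlocal stalk defines an exact functor
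\[
\Phi\colon\cC\longrightarrow\{\text{finite-dimensional representations of }\Gamma\},
\]
which we recall in Section \ref{sec:fourier}. Put $\VV_F=\Phi(\IC_F)$. By \cite[Theorem 1.1]{Wan24}, the dimension of $\VV_E$ is the microlocal multiplicity
\begin{equation}\label{eq:wang}
m_M=(-1)^d\sum_{F}2^{\rk F}\chi_{M^F}(1/2)\,P_{M_F}(1),
\end{equation}
where $\chi$ is the characteristic polynomial and $P$ is the Kazhdan--Lusztig polynomial. Let $\overline G_F$ be the Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(\VV_F)$. Our first result computes these groups.

\begin{theorem}\label{thm:simple}
Let $F$ be a connected flat of rank at least two. Then $\VV_F$ is nonzero and irreducible, and
\[
\overline G_F=\begin{cases}
\text{the symmetric group }\mathfrak S_{|F|-1}&\text{if }\rk F=2,\\
\mathrm{Sp}(\VV_F)&\text{if $\rk F$ is odd},\\
\mathrm{O}(\VV_F)&\text{if $\rk F$ is even and at least }4.
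\end{cases}
\]
\end{theorem}

The category $\cC$ is far from semisimple, and much of the monodromy is invisible on the simple objects. To see all of it, regard $\Phi$ as a functor to vector spaces. Its natural automorphisms form a linear algebraic group $\Aut(\Phi)$, to which $\Gamma$ maps.

\begin{definition}
The \emph{microlocal monodromy group} $G$ of $\cA$ is the Zariski closure of the image of $\Gamma$ in $\Aut(\Phi)$.
\end{definition}

There are two formal constraints on $G$. Verdier duality gives a natural isomorphism of representations
\begin{equation}\label{eq:dual}
\Phi(\DD\cP)\cong\Phi(\cP)^*.
\end{equation}
If $F$ is a flat with $M^F=M^{F_1}\oplus M^{F_2}$, where $F_1$ and $F_2$ may be empty, then the closure $Y_F$ of the cell of $F$ is $Y_{F_1}\times Y_{F_2}$. For $\cP_i$ supported on $Y_{F_i}$ there is a natural isomorphism of representations
\begin{equation}\label{eq:product}
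\Phi(\cP_1\boxtimes\cP_2)\cong\Phi(\cP_1)\otimes\Phi(\cP_2).
\end{equation}
Our main result says that the only other constraint is the finiteness in rank two.

\begin{theorem}\label{thm:main}
An element $g\in\Aut(\Phi)$ belongs to $G$ if and only if it satisfies the following conditions.
\begin{enumerate}[\upshape(a)]
\item Under \eqref{eq:dual}, $g_{\DD\cP}$ is the inverse transpose of $g_\cP$.
\item Under \eqref{eq:product}, $g_{\cP_1\boxtimes\cP_2}=g_{\cP_1}\otimes g_{\cP_2}$.
\item For each connected flat $F$ of rank two, $g$ acts on $\VV_F$ by an element of $\mathfrak S_{|F|-1}$.
\end{enumerate}
\end{theorem}

The proof gives a normal series of $G$ with one explicit factor for each connected flat. Put
\[
h_F=(-2)^{\rk F}\chi_{M^F}(1/2).
\]
Up to sign, this is the constant $c_{M^F}$ of \cite{Wan24}.

\begin{corollary}\label{cor:dimension}
The quotient of $G$ by its unipotent radical is $\prod_F\overline G_F$, where $F$ runs over the connected flats of rank at least two. Moreover,
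\[
\dim G=n+3\sum_{\rk F=2}\binom{|F|-1}{2}+\sum_{\substack{F\text{ connected}\\ \rk F\geq3}}\frac{h_F\left(h_F-(-1)^{\rk F}\right)}{2}.
\]
\end{corollary}

Both answers depend only on $M$, although the local system $\VV_E$ determines $V$ when $M$ is connected. The Kazhdan--Lusztig polynomials enter the reductive quotient through \eqref{eq:wang}, but they cancel from the dimension. For example, the braid arrangement of rank three has $\dim G=6+12+120=138$, and its reductive quotient is $\mathrm{Sp}_4\times\mathfrak S_2^4$. In terms of differential equations, $\dim G$ is the number of algebraically independent solutions of all these local systems taken together; see Corollary \ref{cor:trdeg}.

The functor $\Phi$ kills some simple objects. Nevertheless, the whole category can be recovered from the monodromy. The following is an analogue of Soergel's Struktursatz \cite{Soe90}.

\begin{theorem}\label{thm:tilting}
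For tilting objects $\cT,\cT'$ of $\cC$, the map
\[
\Hom(\cT,\cT')\longrightarrow\Hom_\Gamma(\Phi(\cT),\Phi(\cT'))
\]
is bijective. In particular, $\cC$ is Ringel dual to the category of modules over the algebra $\End_\Gamma(\bigoplus_F\Phi(\cT_F))$, where the $\cT_F$ are the indecomposable tilting objects.
\end{theorem}

The complement of $B$ has been studied recently. Matsubara-Heo and Telen \cite{MT26} introduced the principal matroid determinant and a related hypergeometric system, and Briand, Kayser and Weigert \cite{BKW26} computed the polar degrees of reciprocal planes. When $M$ is a circuit, $\VV_E$ occurs in the cohomology of the hypersurfaces $(\sum x_i)(\sum a_i/x_i)=a_0$ of the banana Feynman graph. Irreducibility of the associated systems, under a condition on the exponents, is proved in \cite{BFG26}.

Theorem \ref{thm:simple} is modeled on Deligne's theorem for Lefschetz pencils on smooth varieties \cite[\S4.4]{Del80}. Our varieties are singular, so the discriminant has many components, and the monodromy around most of them is not a Picard--Lefschetz transformation. We control it with a theorem of Steenbrink on Du Bois degenerations. The use of the Fourier transform to prove irreducibility goes back to \cite{Bry86}. Groups generated by vanishing cycles for a degenerate form appear in \cite{Jan83}. The proof of Theorem \ref{thm:tilting} follows the argument for flag varieties in \cite{BBM04}.

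All our results concern matroids realized over $\C$. We do not address the conjecture of \cite{Wan24} for other matroids, and we do not prove that the isomorphism type of the unipotent radical of $G$ is combinatorial.

Section 2 collects the results that we quote. Section 3 gives the basic properties of $\Phi$ and relates it to hyperplane sections. Theorem \ref{thm:simple} is proved in Section 4, and the remaining statements in Section 5.

\section{Background}

\subsection{Perverse sheaves on matroid Schubert varieties}\label{sec:perverse}

The additive group $V$ acts on $(\PP^1)^E$. Its orbits in $Y$ are
\[
U^F=\{x\in Y: x_e\neq\infty\text{ exactly when }e\in F\}\cong\C^{\rk F},
\]
one for each flat $F$, and they form a Whitney stratification. The closure $Y_F$ of $U^F$ is the Schubert variety of the localization $\cA^F$. In the chart $(\PP^1\setminus\{0\})^E\cong\C^E$ with coordinates $z_e=1/x_e$, the all-infinity point is the origin. We denote the intersections of $Y$, $Y_F$ and $U^F$ with this chart by $X$, $X_F$ and $X_F^\circ$. They are all stable under scaling, and $X$ is the affine reciprocal plane. See \cite[\S2.1]{Wan24}.

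Let $j_F\colon U^F\to Y$ be the inclusion, and put
\[
\Delta_F=j_{F!}\C[\rk F],\qquad \nabla_F=Rj_{F*}\C[\rk F]\cong\DD\Delta_F.
\]
Both are perverse, and $\IC_F$ is the image of the canonical map $\Delta_F\to\nabla_F$. The object $\Delta_F$ has a unique maximal subobject, whose composition factors are of the form $\IC_{F'}$ with $F'\subsetneq F$.

For a downward closed set $\Sigma$ of flats, let $\cC_\Sigma\subset\cC$ consist of the objects supported on $\bigcup_{F\in\Sigma}U^F$. This category is closed under subquotients inside the category of all perverse sheaves. It is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra, and it is a highest weight category \cite[\S\S3.2--3.3]{BGS96}.

An object is \emph{tilting} if it is filtered by objects $\Delta_F$ and also by objects $\nabla_F$. For each flat $F$ there is an indecomposable tilting object $\cT_F$, supported on $Y_F$ and equal to $\C[\rk F]$ on $U^F$. The canonical map $\Delta_F\to\cT_F$ is injective, and the canonical map $\cT_F\to\nabla_F$ is surjective \cite{Rin91,BBM04}.

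\subsection{The Fourier--Sato transform}\label{sec:fourier}

We write $a=(a_e)$ for a point of the dual space of $\C^E$, and $a(z)=\sum a_ez_e$. A constructible complex $\mathcal K$ on $\C^E$ is \emph{monodromic} if its cohomology sheaves are locally constant on $\C^*$-orbits. Let $p$ and $q$ be the two projections from the set $\{(z,a):\operatorname{Re}a(z)\leq0\}$. The Fourier--Sato transform of $\mathcal K$ is
\[
\widehat{\mathcal K}=Rq_!\,p^*\mathcal K[n].
\]
We use the following facts, see \cite{Bry86} and \cite[\S\S3.7, 5.5, 10.3]{KS90}. The transform is an exact equivalence between the categories of monodromic perverse sheaves. It commutes with external products, and it commutes with Verdier duality up to the map $a\mapsto-a$. It preserves characteristic cycles under the natural identification of the two cotangent bundles.

For a nonempty flat $F$, let $X_F^\vee$ be the dual cone of $X_F$. This is the closure of the set of those $a$ that vanish on a tangent space of $X_F^\circ$. It is a proper irreducible subvariety. By biduality, its conormal variety is that of $X_F$ with the factors exchanged, so distinct flats have distinct dual cones. If $X_F^\vee$ is a hypersurface, then the hyperplane given by a general $a\in X_F^\vee$ is tangent to $\PP X_F^\circ$ at exactly one point, and the tangency is nondegenerate \cite[Chapter 1]{GKZ94}. We put
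\[
B=\C^E\setminus\bigcup_{F\neq\emptyset}X_F^\vee.
\]

For $\cP\in\cC$, the restriction of $\cP$ to the chart $\C^E$ is monodromic, and we write $\widehat\cP$ for its transform. Then $\widehat\cP[-n]$ is a local system on $B$, and $\Phi(\cP)$ is by definition its stalk at the base point. Its dimension is the multiplicity of the conormal variety of the all-infinity point in $\CC(\cP)$.

The facts above give the isomorphisms \eqref{eq:dual} and \eqref{eq:product}. For the first one, we also use the homotopy $e^{i\theta}a$, $0\leq\theta\leq\pi$, from the identity of $B$ to $a\mapsto -a$.

If $\cP$ is supported on $Y_F$, then $\Phi(\cP)$ is pulled back from the set $B^F\subset\C^F$ attached to $\cA^F$. The map $\Gamma\to\pi_1(B^F)$ is surjective, because $B$ is Zariski open in $B^F\times\C^{E\setminus F}$. So $\VV_F$ and $\overline G_F$ may be computed in $\cA^F$. Note that $\VV_\emptyset$ is the trivial representation $\C$, and that $\VV_F=0$ if $\rk F=1$.

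\subsection{Wonderful compactifications}\label{sec:wonderful}

Let $W=W_\cA$ be the maximal wonderful compactification of $\PP X_E^\circ$ \cite{DCP95}. It is a smooth projective rational variety of dimension $d-1$. Its boundary is a simple normal crossing divisor, with a component
\[
D_F\cong W_{\cA^F}\times W_{\cA_F}
\]
for each nonempty proper flat $F$. A set of components has nonempty intersection exactly when the flats form a chain, and the intersection is then a product of wonderful compactifications.

The function $z_e/z_f$ has divisor $\sum_{F\not\ni e}D_F-\sum_{F\not\ni f}D_F$. So the $z_e$ are sections of one line bundle $L$ on $W$, with
\begin{equation}\label{eq:divisor}
\operatorname{div}(z_e)=\sum_{F\not\ni e}D_F.
\end{equation}
They are linearly independent since $M$ is simple. They have no common zero, and they define a birational morphism $W\to\PP X$. The open stratum of a chain with smallest member $F$ maps submersively onto $\PP X_F^\circ$. The preimage of $\PP X_F^\circ$ is the open subset $\PP X_F^\circ\times W_{\cA_F}$ of $D_F$. For $a\neq0$, let
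\[
Z_a=\Big\{\sum_ea_ez_e=0\Big\}\subset W.
\]

\subsection{Hodge structures and monodromy}

We need three known theorems.

\begin{theorem}[{\cite[\S4.1]{Del71}, \cite[1.13]{Del87}}]\label{thm:deligne}
Consider a smooth projective family over a smooth connected quasi-projective variety, and let $H$ be the $k$-th complex cohomology group of a fiber.
\begin{enumerate}[\upshape(1)]
\item The monodromy invariants in $H$ are the image of the $k$-th cohomology of any smooth compactification of the total space. In particular, their Hodge decomposition is constant.
\item The monodromy representation on $H$ is semisimple. Each isotypic component is the direct sum of its intersections with the spaces $H^{p,q}$, and these intersections have constant dimension in the family.
\end{enumerate}
\end{theorem}

We write $\Gr^0$ for the zeroth graded piece of the Hodge filtration.

\begin{theorem}[{\cite{Ste81}}]\label{thm:steenbrink}
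Consider a flat projective family over a disc, smooth away from the origin, whose special fiber $Z$ has Du Bois singularities. Then the specialization map $\Gr^0H^k(Z)\to\Gr^0H^k_{\lim}$ is an isomorphism. In particular, the semisimple part of the monodromy acts trivially on $\Gr^0H^k_{\lim}$.
\end{theorem}

A \emph{pseudoreflection} is an invertible linear map $T$ such that $T-1$ has rank one.

\begin{theorem}[{\cite[Chapter 1]{Kat90}, \cite[\S6]{BH89}}]\label{thm:pseudo}
A semisimple Lie subalgebra of $\mathfrak{gl}_m(\C)$ which acts irreducibly and is normalized by a pseudoreflection is $\mathfrak{sl}_m$, or the orthogonal or symplectic Lie algebra of a nondegenerate form.
\end{theorem}

\section{Microlocal stalks and hyperplane sections}

In this section we prove the formal properties of $\Phi$, and then find the representations $\VV_F$ in the cohomology of the hypersurfaces $Z_a$. We say that an object $\cP$ is \emph{negligible} if $\Phi(\cP)=0$.

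\begin{lemma}\label{lem:sub}
Let $\cP,\cP'\in\cC$.
\begin{enumerate}[\upshape(1)]
\item Every subrepresentation of $\Phi(\cP)$ is $\Phi(\cQ)$ for a subobject $\cQ\subset\cP$.
\item If $\cP$ has no nonzero negligible quotient and $\cP'$ has no nonzero negligible subobject, then $\Hom(\cP,\cP')\cong\Hom_\Gamma(\Phi(\cP),\Phi(\cP'))$.
\item The nonzero $\VV_F$ are irreducible and pairwise non-isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be an open embedding and $\mathcal K$ a perverse sheaf. Any subobject $\mathcal S\subset j^*\mathcal K$ is the restriction of a subobject of $\mathcal K$, namely of the image of ${}^pj_!\mathcal S\to\mathcal K$. Now $\Phi$ is an open restriction, followed by the Fourier--Sato equivalence, followed by another open restriction. Both $\cC$ and the category of monodromic perverse sheaves are closed under subobjects. This proves (1).

If $\Phi$ kills a map $\cP\to\cP'$, then its image is negligible, hence zero. Conversely, the graph of a map of representations $\Phi(\cP)\to\Phi(\cP')$ is $\Phi(\cQ)$ for some $\cQ\subset\cP\oplus\cP'$. The kernel of $\cQ\to\cP$ is a negligible subobject of $\cP'$, and its cokernel is a negligible quotient of $\cP$. So $\cQ$ is the graph of a morphism. This proves (2), and (3) follows from (1) and (2).
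\end{proof}

\begin{lemma}\label{lem:rank}
We have $\dim\Phi(\Delta_F)=\dim\Phi(\nabla_F)=h_F$.
\end{lemma}

\begin{proof}
Let $e_F(\cP)$ be the Euler characteristic of the stalk of $\cP$ at a point of $U^F$. We claim that
\[
\dim\Phi(\cP)=\sum_F2^{\rk F}\chi_{M^F}(1/2)\,e_F(\cP).
\]
For $\cP=\IC_{F'}$, this is \eqref{eq:wang} for the localization $M^{F'}$, since the stalks are given by Kazhdan--Lusztig polynomials \cite{EPW16}. Both sides are additive in exact sequences, so the claim holds for all $\cP$. Now take $\cP=\Delta_F$, and use \eqref{eq:dual} for $\nabla_F$.
\end{proof}

For the first assertion of the next lemma, see also \cite{MT26,BKW26}. By a \emph{meridian} of a hypersurface we mean a small loop around a general point of it.

\begin{lemma}\label{lem:meridian}
The cone $X_F^\vee$ is a hypersurface if and only if $F$ is connected. Suppose that $F$ is connected, and let $T_F\in\Gamma$ be a meridian of $X_F^\vee$.
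\begin{enumerate}[\upshape(1)]
\item If the support of $\cP$ does not contain $U^F$, then $T_F$ acts trivially on $\Phi(\cP)$.
\item If $\VV_F\neq0$, then $T_F$ acts on $\VV_F$ as a pseudoreflection.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion we may take $F=E$. If $M$ is disconnected, then $X^\vee$ is a product of two proper subvarieties, so it has codimension at least two.

Suppose that $M$ is connected. The case $d=1$ is clear, so let $d\geq2$. We multiply vectors coordinatewise. The tangent space of $X$ at $z=1/x$ is $x^{-2}V$. So $X^\vee$ is the closure of the image of the map $(x,y)\mapsto x^2y$, where $x\in V\cap(\C^*)^E$ and $y\in V^\perp$. The differential of this map has image $x(yV+xV^\perp)$, so it has the same rank as the differential of $(x,y)\mapsto xy$. The latter map takes values in the hyperplane $\sum u_e=0$. Its fiber over $u$ is the critical set of $\prod x_e^{u_e}$. For general $u$, this function has $\beta(M)$ critical points on the projective complement of $\cA$ \cite{OT95}, and the beta invariant $\beta(M)$ is positive because $M$ is connected \cite{Cra67}. Hence both maps have images of dimension $n-1$.

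Restrict $\widehat\cP$ to a small disc transverse to $X_F^\vee$ at a general point. Then $T_F-1$ factors through the space of vanishing cycles. The dimension of this space is the multiplicity of the conormal variety of $X_F^\vee$ in $\CC(\widehat\cP)$, which equals that of the conormal variety of $Y_F$ in $\CC(\cP)$. In (1) this multiplicity is zero. In (2) it is one, and $\widehat{\IC_F}$ is the intermediate extension of $\VV_F[n]$, because it is simple with full support. For an intermediate extension on a disc, the space of vanishing cycles is the image of $T_F-1$.
\end{proof}

It follows that $\Gamma$ is generated by the conjugates of the meridians $T_F$, for $F$ connected.

\begin{proposition}\label{prop:sections}
Let $d\geq2$. The hypersurfaces $Z_a$, $a\in B$, form a smooth projective family. As representations of $\Gamma$, we have
\[
H^{d-2}(Z_a)\cong\VV_E\oplus H',
\]
where $H'$, and also $H^k(Z_a)$ for $k\neq d-2$, is a direct sum of representations $\VV_F$ with $F\neq E$.
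\end{proposition}

\begin{proof}
For $a\in B$, the hyperplane $a=0$ is transverse to every $\PP X_F^\circ$. So $Z_a$ is smooth by Section \ref{sec:wonderful}.

Let $\widetilde X$ be the total space of $L^{-1}$. The sections $z_e$ define a proper birational map $\rho\colon\widetilde X\to X$. Over each stratum $X_F^\circ$ it is a trivial fibration, so $\mathcal K=R\rho_*\C[d]$ has constant cohomology sheaves on the strata. By the decomposition theorem, $\mathcal K$ is the restriction to $X$ of the direct sum of $\IC_E$ and of shifts of objects $\IC_F$ with $F\neq E$.

By proper base change, the stalk of $\widehat{\mathcal K}[-n]$ at $a$ is
\[
R\Gamma_c\big(\{\operatorname{Re}(a\circ\rho)\leq0\},\C\big)[d].
\]
Project this subset of $\widetilde X$ to $W$. Over a point outside $Z_a$ the fiber is a closed half-plane, which has no compactly supported cohomology. Over a point of $Z_a$ the fiber is a complex line. Hence the stalk is $R\Gamma(Z_a,\C)[d-2]$. The same computation applies to the whole family over $B$, so this identification respects the monodromy.
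\end{proof}

Suppose $\VV_E\neq0$. By Lemma \ref{lem:sub}(3), it is an isotypic component of $H^{d-2}(Z_a)$. So it inherits a Hodge decomposition, by Theorem \ref{thm:deligne}(2). It is self-dual by \eqref{eq:dual}, and therefore orthogonal to the other isotypic components. We conclude that
\begin{equation}\label{eq:form}
\VV_E\text{ has a nondegenerate invariant $(-1)^d$-symmetric form,}
\end{equation}
namely the intersection form. By Schur's lemma, every invariant bilinear form on $\VV_E$ is a multiple of it.

\section{The monodromy of the intersection complex}

We prove Theorem \ref{thm:simple} in this section. In the three lemmas below, $M$ is connected and $d\geq3$.

\begin{lemma}\label{lem:hodge}
The Hodge components of $\VV_E$ of types $(d-2,0)$ and $(0,d-2)$ both have dimension $\beta(M)>0$. In particular, $\VV_E\neq0$ and $\overline G_E$ is infinite.
\end{lemma}

\begin{proof}
Fix $e\in E$. By \eqref{eq:divisor}, $Z_a$ is linearly equivalent to the reduced divisor $D=\sum_{F\not\ni e}D_F$. Every nonempty intersection of components of $D$ is smooth and rational, so it has holomorphic Euler characteristic one. Inclusion--exclusion and Hall's formula for the M\"obius function give
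\begin{equation}\label{eq:genus}
\chi(\mathcal O_{Z_a})=\chi(\mathcal O_D)=-\sum_{F\neq\emptyset,\ e\notin F}\mu(\emptyset,F)=1-\overline\chi_M(1)=1+(-1)^d\beta(M).
\end{equation}
Here $\overline\chi_M(t)=\chi_M(t)/(t-1)$, and the third equality is \cite[Corollary 7.2.7]{Zas87}. Also, $Z_a$ is connected by Bertini's theorem.

Let $F\neq E$ be a flat and choose $f\notin F$. Let $\ell$ be the line through $a$ on which only the coordinate $a_f$ varies. The local system $\VV_F$ is constant on $\ell\cap B$. The total space of the family over $\ell\cap B$ is birational to $W$, since a general point of $W$ lies on exactly one member of the pencil. So its smooth compactifications are rational, and they have no holomorphic forms of positive degree. By Theorem \ref{thm:deligne}(1), the $\VV_F$-isotypic component of $H^k(Z_a)$ has no classes of type $(k,0)$ or $(0,k)$ when $k>0$.

By Proposition \ref{prop:sections}, all such classes therefore lie in $\VV_E$, and they occur only for $k=d-2$. Now \eqref{eq:genus} gives their dimension.

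If $\overline G_E$ were finite, then $\VV_E$ would become constant on a finite cover of $B$. Its Hodge decomposition would be flat by Theorem \ref{thm:deligne}(1), hence $\Gamma$-invariant. This contradicts irreducibility, since at least two Hodge types occur.
\end{proof}

Next we describe how $Z_a$ degenerates at the boundary of $B$.

\begin{lemma}\label{lem:dubois}
Let $F$ be a connected flat and let $a$ be a general point of $X_F^\vee$. Then $Z_a$ has Du Bois singularities.
\end{lemma}

\begin{proof}
We show that, at each singular point, $Z_a$ is defined in suitable analytic coordinates by a quadratic form of rank at least two. Such a singularity is a normal crossing if the rank is two, and is rational otherwise. In both cases it is Du Bois.

The point $a$ lies on no other dual cone. So the hyperplane $a=0$ is transverse to all strata of $\PP X$, except for a nondegenerate tangency at one point $u_0\in\PP X_F^\circ$. (If $\rk F=1$, then $\PP X_F^\circ=\{u_0\}$.) Thus $Z_a$ is smooth outside the fiber over $u_0$. If $F=E$, we get a quadratic form of rank $d-1\geq2$, as required.

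Suppose that $F\neq E$. The fiber over $u_0$ is $W'=\{u_0\}\times W_{\cA_F}\subset D_F$. By \eqref{eq:divisor}, the sections $z_e$ with $e\in F$ do not vanish near $W'$. They define a morphism $u$ from a neighborhood of $W'$ to $\PP X_F^\circ$, whose restriction to $D_F$ is the first projection. Fix $e_0\in F$ and a local equation $t$ of $D_F$. The equation of $Z_a$ is then
\[
Q(u)+ts=0,\qquad\text{where}\quad Q=\sum_{e\in F}a_e\frac{z_e}{z_{e_0}},\quad s=\sum_{e\notin F}a_e\frac{z_e}{t\,z_{e_0}}.
\]
The function $Q$ depends on $\rk F-1$ variables. It vanishes at $u_0$ and has a nondegenerate critical point there.

By \eqref{eq:divisor}, the sections $z_e/t$ of $L(-D_F)$, for $e\notin F$, have no common zero on $W'$. The conditions $a\in X_F^\vee$ and the point $u_0$ involve only the coordinates $a_e$ with $e\in F$, so the remaining coordinates are general. By Bertini's theorem, $s|_{W'}$ vanishes transversally wherever it vanishes.

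At a point of $W'$ with $s\neq0$, the hypersurface $Z_a$ is smooth. At a point with $s=0$, the functions $u$, $t$, $s$ form part of a coordinate system. By the Morse lemma, the equation becomes a quadratic form of rank $\rk F+1\geq2$.
\end{proof}

\begin{lemma}\label{lem:isotypic}
As a representation of the identity component $\overline G_E^{\,\circ}$, the space $\VV_E$ is isotypic.
\end{lemma}

\begin{proof}
Let $\VV_E=\bigoplus_i\VV^{(i)}$ be the isotypic decomposition. It is also the isotypic decomposition for the preimage of $\overline G_E^{\,\circ}$ in $\Gamma$, which has finite index. By Theorem \ref{thm:deligne}(2), applied on the corresponding finite cover of $B$, each $\VV^{(i)}$ inherits a Hodge decomposition with constant Hodge numbers. Since $\VV_E$ is irreducible, $\Gamma$ permutes the $\VV^{(i)}$ transitively. So they all have the same Hodge numbers, and $\Gr^0\VV^{(i)}\neq0$ for every $i$ by Lemma \ref{lem:hodge}.

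Let $F$ be a connected flat. Consider the degeneration of $Z_a$ over a small disc transverse to $X_F^\vee$ at a general point, and let $T_sT_u$ be the Jordan decomposition of its monodromy $T_F$. After a finite base change, the $\VV^{(i)}$ are direct summands of the variation of Hodge structure. Hence
\[
\bigoplus_i\Gr^0\VV^{(i)}_{\lim}\subset\Gr^0H^{d-2}_{\lim},
\]
and all the summands on the left are nonzero. By Lemma \ref{lem:dubois} and Theorem \ref{thm:steenbrink}, $T_s$ acts trivially on this space. So the permutation of the $\VV^{(i)}$ induced by $T_s$ is trivial. The same holds for $T_u$, which acts through $\overline G_E^{\,\circ}$.

Thus every meridian induces the trivial permutation. The conjugates of the meridians generate $\Gamma$, so there is only one isotypic component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We may assume that $F=E$.

Suppose that $d=2$. Then $W=\PP^1$ and $L=\mathcal O(n-1)$, and the $z_e$ are a basis of its space of sections. So $Z_a$ is the set of roots of a general binary form of degree $n-1$, and $\Gamma$ acts on it through the full symmetric group. In Proposition \ref{prop:sections}, $H'$ is a trivial representation. Hence $\VV_E$ is the reflection representation of $\mathfrak S_{n-1}$.

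Suppose that $d\geq3$. By Lemmas \ref{lem:hodge} and \ref{lem:sub}, $\VV_E$ is nonzero and irreducible. By Lemma \ref{lem:isotypic}, we can write $\VV_E=V_0\otimes V_1$, where $\overline G_E^{\,\circ}$ acts irreducibly on $V_0$ and trivially on $V_1$. The pseudoreflection $T_E$ of Lemma \ref{lem:meridian} normalizes $\End(V_0)$, so it has the form $g_0\otimes g_1$. If $g_0$ is a scalar, then the rank of $T_E-1$ is divisible by $\dim V_0$. Otherwise, putting $g_1$ in triangular form shows that this rank is at least $\dim V_1$. So one of $V_0$ and $V_1$ has dimension one.

If $\dim V_0=1$, then $\overline G_E^{\,\circ}$ consists of scalars preserving the form \eqref{eq:form}. Then it is trivial, which contradicts Lemma \ref{lem:hodge}. Therefore $\overline G_E^{\,\circ}$ acts irreducibly on $\VV_E$. Its center lies in $\{\pm1\}$, so it is semisimple. By Theorem \ref{thm:pseudo}, it is the identity component of the isometry group of the form \eqref{eq:form}. This settles the case of odd $d$. If $d$ is even, then $T_E$ is an orthogonal reflection, of determinant $-1$, and so $\overline G_E=\mathrm O(\VV_E)$.
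\end{proof}

Combining the theorem with \eqref{eq:product}, we find the negligible simple objects.

\begin{corollary}\label{cor:coloop}
The object $\IC_F$ is negligible if and only if $M^F$ has a coloop.
\end{corollary}

\begin{remark}
Let $M$ be connected of rank at least two. The local system $\VV_E$ is ramified along $X^\vee$. Among the cones $X_F^\vee$, this is the only one that is not invariant under translation in a coordinate direction. So the local system determines $X^\vee$, hence $X$ and $V$.
\end{remark}

\section{The microlocal monodromy group}

We begin with the tilting objects, which will also serve to detect elements of $G$.

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
We claim that $\Delta_F$ has no nonzero negligible subobject. Otherwise, by Corollary \ref{cor:coloop}, it contains some $\IC_{F'}$ such that $M^{F'}$ has a coloop $e$. Let $\pi\colon(\PP^1)^E\to(\PP^1)^{E\setminus e}$ be the projection. Its fibers are curves, so the functor ${}^pH^{-1}R\pi_*$ is left exact on perverse sheaves.

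This functor does not kill $\IC_{F'}$, because $Y_{F'}=\PP^1\times Y_{F'\setminus e}$. On the other hand, $\pi$ restricts on $U^F$ to a linear surjection onto a locally closed affine space, with fibers of dimension zero or one. So $R\pi_*\Delta_F=R\pi_!\Delta_F$ is concentrated in perverse degree zero or one, and the functor kills $\Delta_F$. This contradiction proves the claim.

It follows that a tilting object has no nonzero negligible subobject. By duality, it has no nonzero negligible quotient. Now apply Lemma \ref{lem:sub}(2). The last assertion is the definition of Ringel duality \cite{Rin91}.
\end{proof}

We will build $G$ by adding one flat at a time. For a nonempty downward closed set $\Sigma$ of flats, let $A_\Sigma$ be the algebra of natural endomorphisms of the restriction of $\Phi$ to $\cC_\Sigma$, as a functor to vector spaces. This functor is exact, so it is represented by a projective object $\cP_\Sigma$ of $\cC_\Sigma$. By Yoneda's lemma, $A_\Sigma\cong\Phi(\cP_\Sigma)$ is finite-dimensional. Let
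\[
G_\Sigma\subset G'_\Sigma\subset A_\Sigma^\times
\]
be the Zariski closure of the image of $\Gamma$, and the subgroup defined by the conditions (a), (b), (c) of Theorem \ref{thm:main} for objects of $\cC_\Sigma$. The inclusion holds because these conditions are closed and are satisfied by $\Gamma$.

Fix a maximal element $F\neq\emptyset$ of $\Sigma$, and put $\Sigma'=\Sigma\setminus\{F\}$. Let $J$ be the kernel of the restriction map $A_\Sigma\to A_{\Sigma'}$, and put
\[
K=G_\Sigma\cap(1+J),\qquad K'=G'_\Sigma\cap(1+J).
\]
Our goal is to show that $K=K'$ and to compute this group.

An object $\cP\in\cC_\Sigma$ restricts on the open cell $U^F$ to a constant sheaf $\cP_F[\rk F]$, where $\cP_F$ is a vector space. Adjunction gives maps $\Delta_F\otimes\cP_F\to\cP\to\nabla_F\otimes\cP_F$. So any linear map $x\colon\Phi(\nabla_F)\to\Phi(\Delta_F)$ defines an element of $J$, acting by
\begin{equation}\label{eq:action}
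\Phi(\cP)\longrightarrow\Phi(\nabla_F)\otimes\cP_F\xrightarrow{\ x\otimes1\ }\Phi(\Delta_F)\otimes\cP_F\longrightarrow\Phi(\cP).
\end{equation}

\begin{lemma}\label{lem:ideal}
This construction is an isomorphism $\Hom_\C(\Phi(\nabla_F),\Phi(\Delta_F))\cong J$. Suppose that $\cP\in\cC_\Sigma$ has $\cP_F=\C$, that $\Delta_F\to\cP$ is injective, and that $\cP\to\nabla_F$ is surjective. Then $J$ acts faithfully on $\Phi(\cP)$.
\end{lemma}

\begin{proof}
For $\cP$ as in the statement, the composite \eqref{eq:action} determines $x$. Such an object exists, namely $\cT_F$. So our map is injective, and it remains to prove that $\dim J\leq h_F^2$.

Take $\cP=\cP_\Sigma$, and let $\cQ\in\cC_{\Sigma'}$ be the cokernel of $\Delta_F\otimes\cP_F\to\cP$. Under Yoneda's isomorphism, an element of $J$ corresponds to an element of $\Phi(\cP)$ whose image in $\Phi(\cQ)$ is zero. Hence $\dim J\leq h_F\dim\cP_F$. Finally, $\dim\cP_F=\dim\Hom(\cP,\nabla_F)=\dim\Phi(\nabla_F)=h_F$.
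\end{proof}

\begin{lemma}\label{lem:easy}
If $F$ is not connected, then $K=K'=1$. If $\rk F=1$, then $K=K'$ is the additive group $\C$.
\end{lemma}

\begin{proof}
Suppose that $M^F=M^{F_1}\oplus M^{F_2}$ with $F_1,F_2$ nonempty. An element of $K'$ acts trivially on $\Phi(\cT_{F_1})$ and $\Phi(\cT_{F_2})$. By (b), it acts trivially on $\Phi(\cT_{F_1}\boxtimes\cT_{F_2})$. External products are exact, so Lemma \ref{lem:ideal} applies to this object, and the element is the identity.

Suppose that $\rk F=1$. Then $\dim J=1$, and $J^2=0$ because $\Phi(\Delta_F)\to\Phi(\nabla_F)$ factors through $\VV_F=0$. So $1+J$ is the additive group, and it suffices to show that $K\neq1$. The meridian $T_F$ lies in $K$ by Lemma \ref{lem:meridian}(1). The action of $\Gamma$ on $\Phi(\cT_F)$ factors through $\pi_1(B^F)=\pi_1(\C^*)$, which is generated by $T_F$. The space $\Phi(\cT_F)$ has dimension at least two, since the line $\Phi(\Delta_F)$ lies in the kernel of the surjection onto the line $\Phi(\nabla_F)$. It is indecomposable by Theorem \ref{thm:tilting}. So $T_F$ acts on it nontrivially.
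\end{proof}

From now on, let $F$ be connected of rank at least two, and put
\[
\varepsilon=(-1)^{\rk F},\qquad\HH=\Phi(\Delta_F),\qquad\VV=\VV_F,\qquad\KK=\ker(\HH\to\VV).
\]
By Lemma \ref{lem:sub}, $\KK$ is the unique maximal subrepresentation of $\HH$, and $\VV$ is not a composition factor of $\KK$. It follows that $\End_\Gamma(\HH)=\C$. Indeed, an endomorphism that induces zero on $\VV$ has as its image a quotient of $\HH$ contained in $\KK$, and such a quotient is zero.

We identify $\Phi(\nabla_F)$ with $\HH^*$ by \eqref{eq:dual}. The canonical map $\Delta_F\to\nabla_F$ then becomes an invariant bilinear form $\langle\ ,\ \rangle$ on $\HH$ of rank $\dim\VV$. Its left and right radicals are proper subrepresentations of dimension $\dim\KK$, so both equal $\KK$. By \eqref{eq:form}, the form is $\varepsilon$-symmetric. Lemma \ref{lem:ideal} now reads $J=\HH\otimes\HH$, and \eqref{eq:action} gives the rules
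\[
(v\otimes w)(v'\otimes w')=\langle w,v'\rangle\,v\otimes w',\qquad
\gamma\,(v\otimes w)\,\gamma'^{-1}=\gamma v\otimes\gamma'w
\]
for $\gamma,\gamma'\in\Gamma$. The element $v\otimes w$ acts on $\HH$ by $u\mapsto\langle w,u\rangle v$. In particular, $J$ kills $\KK$.

For $\eta\in A_\Sigma$, define $\eta^*\in A_\Sigma$ by letting $\eta^*_\cP$ be the transpose of $\eta_{\DD\cP}$. This is an anti-automorphism of $A_\Sigma$ that preserves $J$. Condition (a) says that $g^*=g^{-1}$.

\begin{lemma}\label{lem:star}
On $J$ we have $(v\otimes w)^*=\varepsilon\,w\otimes v$.
\end{lemma}

\begin{proof}
For $x\in J$ and $\gamma,\gamma'\in\Gamma$, we have $(\gamma x\gamma'^{-1})^*=\gamma'x^*\gamma^{-1}$. So the composite of $*$ with the flip of $\HH\otimes\HH$ commutes with $\Gamma\times\Gamma$. As $\End_\Gamma(\HH)=\C$, this composite is a nonzero scalar $c$. Applying $*$ to the multiplication rule gives $c\langle w,v'\rangle=c^2\langle v',w\rangle$. The form is nonzero and $\varepsilon$-symmetric, so $c=\varepsilon$.
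\end{proof}

Let $U=\{g\in1+J:g^*g=1\}$. Its Lie algebra is $\{x\in J:x^*=-x\}$. By Lemma \ref{lem:star}, this is spanned by the elements
\[
[v,w]=v\otimes w-\varepsilon\,w\otimes v,
\]
and it has dimension $h_F(h_F-\varepsilon)/2$. The action on $\VV$ maps $U$ onto the isometry group of $\VV$; a section is given by any linear complement to $\KK$ in $\HH$. Let $N$ be the kernel of this map. The ideal $\KK\otimes\HH+\HH\otimes\KK$ of $J$ is nilpotent, so $N$ is unipotent. Its Lie algebra $\mathfrak n$ is spanned by the $[r,w]$ with $r\in\KK$ and $w\in\HH$.

There is a surjective homomorphism
\[
\theta\colon N\longrightarrow\Hom(\VV,\KK),\qquad g\longmapsto(g-1)|_\HH.
\]
The kernel of its differential is spanned by the $[r,r']$ with $r,r'\in\KK$. The multiplication rule gives
\[
[r,w]\,[r',w']-[r',w']\,[r,w]=-\varepsilon\,\langle w,w'\rangle\,[r,r'].
\]
So this kernel is the derived algebra of $\mathfrak n$. Since $N$ is unipotent, we conclude that
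\begin{equation}\label{eq:frattini}
\text{a closed subgroup of $N$ that maps onto $\Hom(\VV,\KK)$ is equal to $N$.}
\end{equation}

\begin{proposition}\label{prop:kernel}
Both $K$ and $K'$ are equal to the preimage of $\overline G_F$ in $U$.
\end{proposition}

\begin{proof}
By conditions (a) and (c) and Theorem \ref{thm:simple}, $K'$ is contained in this preimage. Since $K\subset K'$, it suffices to show that $K$ maps onto $\overline G_F$ and contains $N$.

The group $K$ is normal in $G_\Sigma$, and it contains the meridian $T_F$ by Lemma \ref{lem:meridian}(1). By Lemma \ref{lem:meridian}(2), its image in $\overline G_F$ is a normal subgroup containing a transposition, a symplectic transvection, or an orthogonal reflection. In each of the three cases of Theorem \ref{thm:simple}, this image is all of $\overline G_F$.

The image $\theta(K\cap N)$ is a closed subgroup of a complex vector group, hence a linear subspace. It is stable under $K$, which acts irreducibly on $\VV$ and trivially on $\KK$. So
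\[
\theta(K\cap N)=\Hom(\VV,\KK_0)
\]
for some subspace $\KK_0\subset\KK$. The action of $K$ on $\HH/\KK_0$ therefore factors through the reductive group $\overline G_F$. Choose a $K$-stable complement $C$ to $\KK/\KK_0$ in $\HH/\KK_0$. For $g\in K$, the image of $g-1$ on $\HH/\KK_0$ lies in $C$.

On the other hand, $\sum_{g\in K}(g-1)\HH$ is stable under $\Gamma$, because $K$ is normal. It is not contained in $\KK$, because $K$ acts nontrivially on $\VV$. Since $\KK$ is the unique maximal subrepresentation, this sum is $\HH$. Hence $C=\HH/\KK_0$, which means that $\KK_0=\KK$. By \eqref{eq:frattini}, $K$ contains $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $G_\Sigma=G'_\Sigma$ by induction on $|\Sigma|$. For $\Sigma=\{\emptyset\}$ we have $A_\Sigma=\C$, and condition (b) with $F_1=F_2=\emptyset$ says that $g=g^2$. So both groups are trivial.

In general, the restriction map $G_\Sigma\to G_{\Sigma'}$ is surjective, since its image is closed and dense. By induction $G_{\Sigma'}=G'_{\Sigma'}$, so $G'_\Sigma=G_\Sigma K'$. By Lemma \ref{lem:easy} and Proposition \ref{prop:kernel}, $K'=K\subset G_\Sigma$.
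\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
Add the flats one at a time, in order of increasing rank. The dimension of $G$ is the sum of the dimensions of the kernels $K$. A disconnected flat contributes $0$, and a flat of rank one contributes $1$. A connected flat of rank at least three contributes $\dim U=h_F(h_F-\varepsilon)/2$. For a connected flat of rank two with $k$ elements, we have $h_F=2k-3$ and $\dim\VV_F=k-2$. Its contribution is
\[
\dim N=\binom{2k-3}{2}-\binom{k-2}{2}=3\binom{k-1}{2}.
\]
The last expression vanishes for $k=2$, so we may sum it over all flats of rank two.

When we add a connected flat $F$ of rank at least two, the kernel $K$ maps onto $\overline G_F$ and acts trivially on all the earlier $\VV_{F'}$. By induction, $G\to\prod_F\overline G_F$ is surjective. By (b), its kernel acts trivially on $\VV_F$ for every flat $F$. So the kernel acts unipotently on every $\Phi(\cP)$. As the product is reductive, the kernel is the unipotent radical.
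\end{proof}

We finish with two corollaries. By the Riemann--Hilbert correspondence, each $\Phi(\cP)$ is the solution sheaf of an algebraic connection on $B$ with regular singularities. Near the base point, choose a fundamental solution matrix for each of these connections, in an algebraic frame. Let $\mathcal F$ be the field generated over $\C(a_e:e\in E)$ by all their entries.

\begin{corollary}\label{cor:trdeg}
The transcendence degree of $\mathcal F$ over $\C(a_e:e\in E)$ depends only on $M$, and is given by the formula of Corollary \ref{cor:dimension}.
\end{corollary}

\begin{proof}
For regular singularities, the differential Galois group is the Zariski closure of the monodromy group. Its dimension is the transcendence degree of the Picard--Vessiot field \cite{vdPS03}.
\end{proof}

For example, let $M$ be a circuit of rank $d\geq3$, the case of the banana graph. Its connected flats are the points and $E$, and $h_E=2^d-1$. So the transcendence degree is $d+1+\binom{2^d}{2}$ for odd $d$, and $d+1+\binom{2^d-1}{2}$ for even $d$.

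Formula \eqref{eq:wang} computes the rank of $\VV_E$ from Kazhdan--Lusztig polynomials. The local system allows us to go in the other direction.

\begin{corollary}
If $M$ has no coloop, then
\[
P_M(t)=\sum_{k\geq0}\dim\mathrm{IH}^{d-2k}(\C^E,\VV_E)\,t^k,
\]
and the other intersection cohomology groups of $\C^E$ with coefficients in $\VV_E$ vanish.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:coloop}, $\widehat{\IC_E}$ is the intermediate extension of $\VV_E[n]$. It is monodromic, so its hypercohomology is its stalk at the origin, which is $R\Gamma_c(X,\IC_E)[n]$. Hence $\mathrm{IH}^j(\C^E,\VV_E)\cong H^j_c(X,\IC_E)$, and this is dual to $\mathrm{IH}^{d-j}(X)$. By \cite{EPW16}, the odd intersection cohomology of $X$ vanishes and $P_M(t)=\sum_k\dim\mathrm{IH}^{2k}(X)\,t^k$.
\end{proof}

\begin{thebibliography}{vdPS03}

\bibitem[BBM04]{BBM04} A.~Beilinson, R.~Bezrukavnikov, and I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004), 547--557.

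\bibitem[BFG+26]{BFG26} G.~Brunello, W.~Flieger, Y.~Goto, S.-J.~Matsubara-Heo, and N.~Takayama, \emph{Banana D-modules}, arXiv:2611.27546.

\bibitem[BGS96]{BGS96} A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[BKW26]{BKW26} C.~Briand, L.~Kayser, and J.~Weigert, \emph{Polar degrees of matroids}, arXiv:2606.26281.

\bibitem[Bry86]{Bry86} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[Cra67]{Cra67} H.~Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory \textbf{2} (1967), 406--417.

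\bibitem[DCP95]{DCP95} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, Birkh\"auser, 1987, pp.~1--19.

\bibitem[EPW16]{EPW16} B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[GKZ94]{GKZ94} I.~Gelfand, M.~Kapranov, and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Jan83]{Jan83} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

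\bibitem[Kat90]{Kat90} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol.~124, Princeton University Press, 1990.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem[MT26]{MT26} S.-J.~Matsubara-Heo and S.~Telen, \emph{Principal matroid determinants}, arXiv:2604.24667.

\bibitem[OT95]{OT95} P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem[Rin91]{Rin91} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[Soe90]{Soe90} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

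\bibitem[Ste81]{Ste81} J.~H.~M.~Steenbrink, \emph{Cohomologically insignificant degenerations}, Compositio Math. \textbf{42} (1981), 315--320.

\bibitem[vdPS03]{vdPS03} M.~van der Put and M.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss., vol.~328, Springer, 2003.

\bibitem[Wan24]{Wan24} Y.~Wang, \emph{Microlocal multiplicity of matroid Schubert varieties}, arXiv:2408.09654.

\bibitem[Zas87]{Zas87} T.~Zaslavsky, \emph{The M\"obius function and the characteristic polynomial}, Combinatorial geometries (N.~White, ed.), Cambridge University Press, 1987, pp.~114--138.

\end{thebibliography}

\end{document}
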